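\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{Ergodic properties of birth-death-move processes\\ from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Markov processes that move continuously between births and deaths. Lavancier, Le Gu\'evel and Manent proved that such a process converges to a unique invariant measure under Preston's conditions on its intensities. Their proof passes through the Feller property, the infinitesimal generator, a coupling with a birth-death chain and the renewal theorem. We give a short proof that uses none of these tools. It rests on one three-term inequality for the tails of a signed measure, obtained by looking at the first jump. The convergence holds in total variation, and the Feller assumptions are not needed. The same inequality gives rates of convergence.
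\end{abstract}

\section{Introduction}

A birth-death-move process describes a finite population whose members appear, disappear, and move in the meantime. It lives on a disjoint union $E=\bigcup_{n\ge0}E_n$, where $E_n$ is the set of configurations of size $n$ and $E_0$ contains only the empty configuration. The basic question about its long-time behaviour is whether its law converges when deaths sufficiently outweigh births.

Without motion, \citet{preston} answered this question by coupling the process with a birth-death chain on $\N$, and \citet{moller} studied the rate of convergence. Comparison couplings driven by Poisson measures can be found in \citet{bezborodov}. With motion, \citet{LL} treated populations of bounded size through the theory of regenerative processes. The general result is the convergence theorem of \citet[Theorem~11]{LLM}, a paper that we call LLM below.\footnote{All statement numbers and comments refer to the arXiv version of LLM.} Its proof has four stages. The process is shown to be Feller, its generator is computed, the generator serves to identify the marginals of Preston's coupling, and the recurrence criterion of \citet{karlin} is combined with the renewal theorem. \citet{balsollier} rely on the same coupling for a model with mutations.

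Our proof replaces all four stages. Let $\ell_k$ be the largest discrepancy that persists, at large times, between two laws of the process on configurations of size at least $k$. A first-jump estimate gives
\[
\delta_k(\ell_k-\ell_{k+1})\le\beta_{k-1}(\ell_{k-1}-\ell_k),
\]
where $\beta_k$ and $\delta_k$ are the extremal birth and death intensities on $E_k$. Because $E_0$ is a single point, $\ell_0=\ell_1$, and so the non-increasing sequence $(\ell_k)$ is constant. The same estimate shows that no mass escapes to large sizes, so the constant is zero.

Several ingredients are borrowed. The extremal intensities and the role of the empty configuration come from \citet{preston}. For chains on $\N$, passing to tail sums is a classical device; see \citet{zeifman}. Following separately the positive and negative parts of a difference of laws goes back to Doeblin; see \citet{lasota}, or \citet{forre} for a recent use. What we have not seen elsewhere is their combination in Lemma~\ref{lem:key}, which spares us any minorisation or return-time estimate.

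Section~\ref{sec:def} defines the process. The theorem is stated in Section~\ref{sec:statement} and proved in full in Section~\ref{sec:proof}. The remainder consists of complements, on which this proof does not depend. Section~\ref{sec:rate} derives rates of convergence, and shows that one of the geometric rates stated in LLM needs an additional hypothesis. Appendix~\ref{app:rate} contains the corresponding proofs. Appendix~\ref{app:other} gives short proofs of the Feller, generator and coupling theorems of LLM, which are of interest in themselves.

\section{Birth-death-move processes}\label{sec:def}

\subsection{Construction}\label{sec:construction}

Let $E=\bigcup_{n\ge0}E_n$ be a disjoint union of Polish spaces, with Borel $\sigma$-field $\EE$ and with $E_0=\{\varnothing\}$. We write $n(x)=n$ when $x\in E_n$. The dynamics is specified by the following data.
\begin{enumerate}
\item Measurable birth and death intensities $\beta,\delta:E\to[0,\infty)$, such that $\delta(\varnothing)=0$ and $\alpha:=\beta+\delta$ is bounded by a constant $\alpha^*>0$.
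\item Probability kernels $K_\beta$ and $K_\delta$, which send $E_n$ to $E_{n+1}$ and to $E_{n-1}$ respectively. The jump kernel $K$ is given by $\alpha K=\beta K_\beta+\delta K_\delta$.
\item A homogeneous Markov process $(Y_t)_{t\ge0}$ with continuous paths, which never leaves the set $E_n$ where it starts. We write $\E^Y_x$ for its expectations.
\end{enumerate}
This is the setting of LLM, except that we do not require continuous intensities or a locally compact space.

To construct $(X_t)_{t\ge0}$ from $x$, run $Y$ from $x$ and draw a time $T_1\in(0,\infty]$ with
\begin{equation}\label{eq:survival}
\P_x(T_1>t\mid Y)=S_t:=\exp\Big(-\int_0^t\alpha(Y_u)\,\dd u\Big).
\end{equation}
Put $X_t=Y_t$ for $t<T_1$, draw $X_{T_1}$ from $K(Y_{T_1},\cdot)$, and start afresh from there. Call $T_1,T_2,\dots$ the successive jump times. Given the earlier steps, each waiting time is stochastically larger than an exponential variable of rate $\alpha^*$. Hence there is no explosion, and
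\begin{equation}\label{eq:two}
\P_x(T_2\le h)\le(\alpha^*h)^2,\qquad x\in E,\ h\ge0.
\end{equation}

The process is Markov \citep{LL}. Indeed, given the history up to a fixed time $t$, the current motion continues as a copy of $Y$ started at $X_t$. The residual waiting time again obeys \eqref{eq:survival}, because the exponential factorises. So the kernels $Q_t(x,A)=\P_x(X_t\in A)$ satisfy $Q_{t+s}=Q_tQ_s$.

\subsection{Notation}

We set
\[
\beta_n=\sup_{x\in E_n}\beta(x),\qquad \delta_n=\inf_{x\in E_n}\delta(x),\qquad F_k=\bigcup_{n\ge k}E_n .
\]
For a finite signed measure $\sigma$ on $E$ with Jordan decomposition $\sigma^+-\sigma^-$, the sequence $D(\sigma)$ of its tails is defined by
\[
D_k(\sigma)=\sup_{A\in\EE,\ A\subset F_k}|\sigma(A)|=\max\{\sigma^+(F_k),\sigma^-(F_k)\},\qquad k\ge0 .
\]
It is non-increasing, and its first term is the total variation norm $\tv{\sigma}=\sup_A|\sigma(A)|$. Moreover,
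\begin{equation}\label{eq:atom}
\sigma(E)=0\quad\Longrightarrow\quad D_0(\sigma)=D_1(\sigma),
\end{equation}
since in this case $|\sigma(A)|=|\sigma(E\setminus A)|$, and one of the sets $A$ and $E\setminus A$ misses the point $\varnothing$.

\section{Ergodic properties}

\subsection{Convergence to an invariant measure}\label{sec:statement}

\begin{theo}\label{theo:main}
Assume that $\delta_n>0$ for every $n\ge1$, and that either
\begin{itemize}
\item[(i)] for some $n_0\ge1$, $\beta_n=0$ whenever $n\ge n_0$; or
\item[(ii)] $\beta_n>0$ for every $n\ge1$, and $\displaystyle\sum_{n\ge2}\frac{\beta_1\cdots\beta_{n-1}}{\delta_1\cdots\delta_n}<\infty$.
\end{itemize}
Then $(X_t)_{t\ge0}$ has exactly one invariant probability measure $\mu$, and for every $x\in E$
\[
\lim_{t\to\infty}\ \sup_{A\in\EE}|Q_t(x,A)-\mu(A)|=0 .
\]
\end{theo}

This contains Theorem~11 of LLM. That theorem gives the convergence for each fixed $A$. It assumes in addition that $Y$ is Feller, that $KC_0(E)\subset C_0(E)$ and, in case (ii), that $\sum_n\delta_1\cdots\delta_n/(\beta_1\cdots\beta_n)=\infty$.

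\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Throughout, $0<h\le1/(2\alpha^*)$ and $\ep_h=2(\alpha^*h)^2$. For a sequence $u=(u_k)_{k\ge0}$ and $k\ge1$, let
\begin{equation}\label{eq:M}
(M_hu)_k=u_k+h\beta_{k-1}(u_{k-1}-u_k)-h\delta_k(u_k-u_{k+1}).
\end{equation}
By the restriction on $h$, this is a convex combination of $u_{k-1}$, $u_k$ and $u_{k+1}$.

\begin{lem}\label{lem:key}
For every signed measure $\sigma$ with $\tv{\sigma}\le1$ and every $k\ge1$,
\[
D_k(\sigma Q_h)\le (M_hD(\sigma))_k+\ep_h .
\]
\end{lem}

\begin{proof}
Let $x\in E_n$. The probability that the first jump occurs by time $h$ and is a birth equals $\E^Y_x\int_0^h\beta(Y_s)S_s\,\dd s\le h\beta_n$. For a death it equals $\E^Y_x\int_0^h\delta(Y_s)S_s\,\dd s\ge h\delta_n\e^{-\alpha^*h}\ge h\delta_n-(\alpha^*h)^2$. Together with \eqref{eq:two}, this gives
\[
Q_h(x,F_k)\le\ep_h+
\begin{cases}
0&\text{if } n\le k-2,\\
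h\beta_{k-1}&\text{if } n=k-1,\\
1-h\delta_k&\text{if } n=k,\\
1&\text{if } n\ge k+1.
\end{cases}
\]
The last term is $(M_hu)_k$ for the sequence $u_j=\ind_{F_j}(x)$. We integrate against $\sigma^\pm$, using $\sigma^\pm(F_j)\le D_j(\sigma)$ and the non-negativity of the coefficients of $M_h$. For any measurable $A\subset F_k$ we obtain
\[
\pm\,\sigma Q_h(A)\le\int_E Q_h(x,F_k)\,\sigma^\pm(\dd x)\le(M_hD(\sigma))_k+\ep_h. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:tight}
Under the assumptions of Theorem~\ref{theo:main}, $\lim_{k\to\infty}\sup_{t\ge0}Q_t(x,F_k)=0$ for every $x\in E$.
\end{lem}

\begin{proof}
In case (i), $n(X_t)$ never exceeds $\max\{n(x),n_0\}$. In case (ii), put
\begin{equation}\label{eq:w}
w_0=0,\qquad w_n=\frac{\beta_1\cdots\beta_{n-1}}{\delta_1\cdots\delta_n}\quad(n\ge1),\qquad W_k=\sum_{n\ge k}w_n,
\end{equation}
and $u_k=W_k/W_{n(x)}$. Then $u_k\ge\ind_{F_k}(x)$. Also $(M_hu)_k\le u_k$ for $k\ge1$, because $\beta_{k-1}w_{k-1}\le\delta_kw_k$. By induction on $j$, Lemma~\ref{lem:key} applied to $\sigma=Q_{jh}(x,\cdot)$ yields
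\[
Q_{jh}(x,F_k)\le u_k+j\ep_h\qquad\text{for all } j,k\ge0,
\]
the case $k=0$ being trivial since $u_0\ge1$. Take $h=t/j$ and let $j\to\infty$. Then $j\ep_h\to0$, so that
\begin{equation}\label{eq:tail}
Q_t(x,F_k)\le W_k/W_{n(x)}.
\end{equation}
The right-hand side does not depend on $t$ and tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $x,y\in E$ and set
\[
\sigma_{s,t}=Q_s(x,\cdot)-Q_t(y,\cdot),\qquad \ell_k=\lim_{T\to\infty}\ \sup_{s,t\ge T}D_k(\sigma_{s,t}).
\]
The sequence $(\ell_k)$ is non-increasing. It tends to $0$ by Lemma~\ref{lem:tight}, and $\ell_0=\ell_1$ by \eqref{eq:atom}. Since $\sigma_{s+h,t+h}=\sigma_{s,t}Q_h$, Lemma~\ref{lem:key} gives $\ell_k\le(M_h\ell)_k+\ep_h$ for $k\ge1$. Subtract $\ell_k$, divide by $h$ and let $h\to0$:
\[
0\le\delta_k(\ell_k-\ell_{k+1})\le\beta_{k-1}(\ell_{k-1}-\ell_k),\qquad k\ge1 .
\]
As $\ell_0=\ell_1$ and $\delta_k>0$, all these differences vanish, one after the other. So $(\ell_k)$ is constant, and therefore $\ell_0=0$. In other words,
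\[
\tv{Q_s(x,\cdot)-Q_t(y,\cdot)}\longrightarrow0\qquad\text{as } s,t\to\infty .
\]

With $y=x$, this says that $Q_t(x,\cdot)$ is Cauchy in total variation, so it converges to a probability measure $\mu$. With $y$ arbitrary, it says that $\mu$ does not depend on the starting point. The limit is invariant, because $\mu Q_t=\lim_{s\to\infty}Q_{s+t}(x,\cdot)=\mu$. Finally, any invariant probability measure $\nu$ satisfies $\nu(A)=\int Q_t(x,A)\,\nu(\dd x)\to\mu(A)$ by dominated convergence, whence $\nu=\mu$.
\end{proof}

\subsection{Rate of convergence}\label{sec:rate}

Let $(\eta_t)_{t\ge0}$ be the birth-death chain on $\N$ with rates $\beta_n$ and $\delta_n$, and let $s_0=\inf\{t\ge0:\eta_t=0\}$. Iterating Lemma~\ref{lem:key} gives the following estimate, proved in Appendix~\ref{app:rate}. Bounds of this type are usually obtained by coupling, as in \citet{lund}.

\begin{prop}\label{prop:rate}
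For all probability measures $\gamma_1,\gamma_2$ on $E$ and all $t\ge0$,
\[
\tv{\gamma_1Q_t-\gamma_2Q_t}\le\sum_{n\ge1}(\gamma_1+\gamma_2)(E_n)\,\P_n(s_0>t).
\]
\end{prop}

Let $G$ be the generator of $\eta$ killed at $0$. It is the tridiagonal matrix indexed by $\{1,2,\dots\}$ with $G(n,n+1)=\beta_n$, $G(n,n-1)=\delta_n$ and $G(n,n)=-\beta_n-\delta_n$. In case (ii) it is bounded and self-adjoint on $\ell^2(w)$, with $w$ as in \eqref{eq:w}. We then denote by $\lambda\ge0$ the bottom of the spectrum of $-G$. Explicit criteria for $\lambda>0$ are given by \citet[Section~4]{chen}.

\begin{cor}\label{cor:rate}
Under the assumptions of Theorem~\ref{theo:main}, there are $c>0$ and $r\in(0,1)$ such that $\tv{\gamma_1Q_t-\gamma_2Q_t}\le cr^t$ for all $t\ge0$, in each of the following situations.
\begin{itemize}
\item[(a)] Condition (i) holds, and $\gamma_1(F_{N+1})=\gamma_2(F_{N+1})=0$ for some $N\ge n_0$. The constants then depend on $\gamma_1$ and $\gamma_2$ only through $N$.
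\item[(b)] Condition (ii) holds, $\lambda>0$, and $\sum_{n\ge1}\gamma_i(E_n)w_n^{-1/2}<\infty$ for $i=1,2$.
\end{itemize}
In both situations one may also take $\gamma_1=\mu$.
\end{cor}

Part (a) covers Theorem~12 and Corollary~13 of LLM in case (i). In case (ii), those two results are stated without the hypothesis $\lambda>0$, and the details of their proof are omitted. They do not hold in that generality.

\medskip
\noindent\textbf{Example} \textit{(no geometric rate)}: Take $E=\N$ without motion, $\beta_0=1$, and $\beta_n=(n/(n+1))^4$, $\delta_n=1$ for $n\ge1$. Then $w_n=n^{-4}$, and $\mu(\{n\})$ is proportional to $n^{-4}$ for $n\ge1$ by detailed balance. The Feller assumptions hold, and
\[
\sum_{n}\frac{\delta_1\cdots\delta_n}{\beta_1\cdots\beta_n}=\infty,\qquad \sum_n w_n^{1/2}<\infty,\qquad \sum_{n\ge1}\mu(\{n\})w_n^{-1/2}<\infty,\qquad \beta_n\le\delta_{n+1}.
\]
So the hypotheses of both results are met, with $\gamma_1=\mu$ and $\gamma_2$ the point mass at $0$. Starting from $0$, $X_t$ is dominated by a Poisson variable of mean $t$, whence $\P_0(X_t\ge2t)\le(\e/4)^t$. But $\mu([2t,\infty))$ is of order $t^{-3}$. Thus $\tv{Q_t(0,\cdot)-\mu}$ decays no faster than $t^{-3}$.

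\appendix

\section{Appendix: proofs of the rates of convergence}\label{app:rate}

\subsection{Proof of Proposition~\ref{prop:rate}}

Since the rates are bounded, $\P_n(s_0>t)=(\e^{tG}\ind)(n)$. Let $\rho(n)=(\gamma_1+\gamma_2)(E_n)$ for $n\ge1$, and let $u^{(j)}_k$ be the mass that the measure $\rho(I+hG)^j$ gives to $\{n\ge1:n\ge k\}$. Then $u^{(j)}_0=u^{(j)}_1$, and $u^{(j+1)}_k=(M_hu^{(j)})_k$ for $k\ge1$. By induction on $j$,
\[
D_k\big((\gamma_1-\gamma_2)Q_{jh}\big)\le u^{(j)}_k+j\ep_h\qquad\text{for all } j,k\ge0 .
\]
Indeed, for $k\ge1$ the case $j=0$ is clear and the induction step is Lemma~\ref{lem:key}, while the case $k=0$ coincides with $k=1$ by \eqref{eq:atom}. Now take $k=0$ and $h=t/j$, and let $j\to\infty$. The right-hand side tends to $\rho\,\e^{tG}\ind$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

(a) Started in $\{1,\dots,N\}$, the chain $\eta$ never exceeds $N$, and it hits $0$ within one unit of time with probability at least some $p\in(0,1)$. Proposition~\ref{prop:rate} then gives the bound $2(1-p)^{\lfloor t\rfloor}$. It applies to $\gamma_1=\mu$, because $\mu=\lim_tQ_t(\varnothing,\cdot)$ gives no mass to $F_{n_0+1}$.

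(b) In $\ell^2(w)$ we have $\|\e^{tG}\ind\|\le W_1^{1/2}\e^{-\lambda t}$. Hence $\P_n(s_0>t)\le(W_1/w_n)^{1/2}\e^{-\lambda t}$, and Proposition~\ref{prop:rate} gives the claim. For $\gamma_1=\mu$, note that \eqref{eq:tail} with $x=\varnothing$ implies $\mu(F_k)\le W_k/W_1$. Moreover $\P_n(s_0>t)$ is non-decreasing in $n$, since $\eta$ goes down by unit steps. Summation by parts then yields
\[
\sum_{n\ge1}\mu(E_n)\,\P_n(s_0>t)\le\frac1{W_1}\sum_{n\ge1}w_n\,(\e^{tG}\ind)(n)\le\e^{-\lambda t},
\]
which is the bound needed for this term. \qed

\section{Appendix: Feller property, generator and coupling}\label{app:other}

The construction of Section~\ref{sec:construction} makes sense on any Polish space $E$, for any bounded measurable intensity $\alpha$, jump kernel $K$ and continuous Markov motion $Y$. This is the general jump-move process of LLM. Let $(P_t)$ be the semigroup of $Y$. On bounded measurable functions with the supremum norm, define
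\[
Bf=\alpha\,(Kf-f),\qquad R_hf(x)=P_hf(x)+\int_0^hP_sBP_{h-s}f(x)\,\dd s .
\]
Thus $R_h$ consists of the first two terms of the perturbation series of \citet{phillips}.

\begin{lem}\label{lem:euler}
We have $\|Q_h-R_h\|\le3(\alpha^*h)^2$. Consequently $(R_{t/m})^m\to Q_t$ in operator norm as $m\to\infty$.
\end{lem}

\begin{proof}
Let $|f|\le1$. By \eqref{eq:two}, suppressing all jumps after the first changes $Q_hf(x)$ by at most $2(\alpha^*h)^2$. What remains is
\[
\E^Y_x\Big[f(Y_h)S_h+\int_0^h\alpha(Y_s)\,KP_{h-s}f(Y_s)\,S_s\,\dd s\Big].
\]
Replace $S_h$ by $1-\int_0^h\alpha(Y_s)\,\dd s$ in the first term, and $S_s$ by $1$ in the second. Each replacement costs at most $(\alpha^*h)^2/2$, and the result is $R_hf(x)$ by the Markov property of $Y$. Since $Q_{t/m}$ is a contraction, it follows that $\|(R_{t/m})^m-Q_t\|\le(1+3(\alpha^*t/m)^2)^m-1\to0$.
\end{proof}

For a birth-death-move process, the coupling of \citet{preston}, as extended in LLM, is the following jump-move process on $E\times\N$. Between jumps, the first coordinate moves as $Y$ and the second is constant. From $(x,n)$ with $n(x)\ne n$, the coordinates jump separately, with the rates and kernels of $X$ and $\eta$. When $n(x)=n$, there are four transitions:
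\begin{itemize}
\item a joint birth at rate $\beta(x)$, and a birth in the second coordinate alone at rate $\beta_n-\beta(x)$;
\item a joint death at rate $\delta_n$, and a death in the first coordinate alone at rate $\delta(x)-\delta_n$.
\end{itemize}
Births and deaths in the first coordinate use $K_\beta$ and $K_\delta$. We mark the operators of this process with a check. The three parts of the next proposition are Theorems~5, 6 and~10 of LLM, the last one without its Feller assumptions.

\begin{prop}\leavevmode
\begin{enumerate}
\item Let $E$ be locally compact, $\alpha$ continuous, and $L=C_b(E)$ or $L=C_0(E)$. If $K$ and every $P_t$ preserve $L$, then so does every $Q_t$. When $L=C_0(E)$, the semigroup $(Q_t)$ is moreover strongly continuous on $L$.
\item Let $L$ be a linear space of bounded measurable functions preserved by $(P_t)$ and $(Q_t)$, and let $L_0=\{f\in L:\lim_{h\to0}\|P_hf-f\|_\infty=0\}$. If $L_0$ is preserved by $K$ and by multiplication by $\alpha$, then the generators of $(Q_t)$ and $(P_t)$ on $L$ have the same domain, and their difference is $B$.
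\item Under $\check Q_t((x,n),\cdot)$, the two coordinates have laws $Q_t(x,\cdot)$ and $\P_n(\eta_t\in\cdot)$. If $n(x)\le n$, this measure is carried by $\{(y,m):n(y)\le m\}$.
\end{enumerate}
\end{prop}

\begin{proof}
1. For $f\in L$, the functions $P_sBP_{h-s}f$ belong to $L$ and are uniformly bounded. Dominated convergence, along sequences that converge in $E$ or tend to infinity, gives $R_hf\in L$. As $L$ is closed, Lemma~\ref{lem:euler} gives $Q_tL\subset L$. A Markov semigroup that preserves $C_0(E)$ is strongly continuous on it as soon as $P_hf\to f$ pointwise for all $f\in C_0(E)$ \citep[Proposition~III.2.4]{revuz}. This applies to $(P_t)$ because $Y$ has continuous paths, and it carries over to $(Q_t)$ because $\|Q_h-P_h\|=O(h)$.

2. Since $\|Q_h-P_h\|=O(h)$, both domains lie in $L_0$. For $f\in L_0$ we have $Bf\in L_0$, so
\[
\|P_sBP_{h-s}f-Bf\|_\infty\le2\alpha^*\|P_{h-s}f-f\|_\infty+\|P_sBf-Bf\|_\infty\longrightarrow0
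\]
as $h\to0$, uniformly in $s\in[0,h]$. By Lemma~\ref{lem:euler}, $(Q_hf-P_hf)/h\to Bf$ uniformly, which proves both claims.

3. Let $p$ be either projection of $E\times\N$, and let $P$, $B$, $R$, $Q$ refer accordingly to $X$ or to $\eta$. Clearly $\check P_s(f\circ p)=(P_sf)\circ p$, and adding up the rates above gives $\check B(f\circ p)=(Bf)\circ p$. Hence $\check R_h(f\circ p)=(R_hf)\circ p$, and Lemma~\ref{lem:euler} gives $\check Q_t(f\circ p)=(Q_tf)\circ p$. Finally, neither the motion nor any of the listed jumps leads out of $\{(y,m):n(y)\le m\}$.
\end{proof}

\end{document}
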